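\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Special cycles in uniform lattices]{Vanishing and non-vanishing of special cycles in uniform arithmetic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E40, 11F75, 53C35\\
Keywords and phrases: Geometric cycles, intersection numbers, mass formula}

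\begin{abstract}
Let $X=G/K$ be a symmetric space of non-compact type and let $\Gamma$ be a uniform congruence lattice in $G$. The method of Millson and Raghunathan proves that a special cycle in $\Gamma\backslash X$ is non-zero by intersecting it with a special cycle of the complementary type. We determine, for every semisimple group, exactly when this method succeeds. To the pair of cycles is attached a torus in $K$. If no non-zero weight of this torus on the tangent space of $X$ has odd multiplicity greater than one, then suitable translates of the cycles meet with constant sign in a congruence cover. Otherwise all their translates have intersection number zero at every level. We list the pairs of the second kind for $G$ simple. There are none for $\SO(n,\mathbb H)$, and none for exceptional groups other than $E_{6(6)}$ and $F_4(\C)$. It follows that the orientability condition in current use is neither necessary nor sufficient. We also exhibit special cycles which meet a complementary one transversally, yet are rationally null-homologous in every finite cover.
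\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\bG$ be a simply connected semisimple algebraic group which is anisotropic over $\Q$, and let $G=\bG(\R)$. Fix a maximal compact subgroup $K$, with Cartan involution $\theta$ and Cartan decomposition $\mf g=\mf k\oplus\mf p$. Put $X=G/K$ and let $X_u$ be its compact dual. The letter $\Gamma$ always denotes a torsion-free congruence subgroup of $\bG(\Q)$, so that $X_\Gamma=\Gamma\backslash X$ is a closed oriented manifold. We write $X(\sigma)$ for the fixed set in $X$ of an involution $\sigma$. If $\sigma$ is defined over $\Q$ and $g\in\bG(\Q)$, then $gX(\sigma)$ covers a closed oriented totally geodesic immersed submanifold of $X_\Gamma$, called a {\it special cycle}.

Let $G_{nc}$ be the product of the non-compact simple factors of $G$, and let $\sigma$ be an involution of $G_{nc}$ commuting with $\theta$. Then $X(\sigma)$ and $X(\sigma\theta)$ have complementary dimensions and meet orthogonally in one point. We call two $\Q$-involutions $\sigma_1,\sigma_2$ of $\bG$ {\it complementary of type $\sigma$} if $X(\sigma_1)$ and $X(\sigma_2)$ are $G$-translates of $X(\sigma)$ and $X(\sigma\theta)$ respectively. The cycle covered by $gX(\sigma_i)$ is denoted by $C_i(g,\Gamma)$. The basic example is $\sigma_2=\sigma_1\theta$, where $\theta$ is rational and commutes with $\sigma_1$; see \cite{ra} for the existence of such rational structures.

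Millson and Raghunathan \cite{mr} constructed cohomology classes by arranging that two such cycles meet with the same sign at all points. They treated $SU(p,q)$, $Sp(p,q)$ and, under a parity restriction, $\SO(p,q)$. Rohlfs and Schwermer \cite{rs} developed the intersection theory in general. They introduced the condition {\it Or}, which asks that $G$ and the two fixed groups preserve the orientations of their symmetric spaces. The method has since been applied one family at a time: to $G_2$ by Waldner \cite{wa}, to $SU^*(2n)$ by Schwermer and Waldner \cite{sw}, to $SL(n,\R)$ and $SL(n,\C)$ by Schimpf \cite{sc}, to $\SO(n,\mathbb H)$ and the other Hermitian groups by Mondal and Sankaran \cite{ms1,ms2}, and to complex groups by Paul \cite{pa}. In \cite{ms1}, for instance, condition {\it Or} restricts the result on the Lagrangian cycles of type $\SO(n,\C)$ to odd $n$.

Our aim is to decide in all cases whether the intersection number can be non-zero. Let $\mf c$ be a maximal abelian subspace of the $(-1)$-eigenspace of $\sigma$ on $\mf k\cap\mf g_{nc}$. For each non-zero weight $\lambda$ of $\mf c$ on $\mf p\otimes\C$, let $m_\lambda$ be its multiplicity. We say that $\sigma$ is {\it obstructed} if some $m_\lambda$ is odd and at least $3$. Our main result is the following.

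\begin{theorem}\label{main1}
Let $\sigma_1,\sigma_2$ be complementary $\Q$-involutions of type $\sigma$.

\noindent
(i) If $\sigma$ is not obstructed, there is $g\in\bG(\Q)$ such that, for all sufficiently small $\Gamma$, the cycles $C_1(1,\Gamma)$ and $C_2(g,\Gamma)$ meet, and all their intersections are transverse and of the same sign. If moreover $\mf c\ne0$, then for all sufficiently small $\Gamma$ the dual classes of $C_1(1,\Gamma)$ and $C_2(1,\Gamma)$ lie outside the image of the Matsushima homomorphism $H^*(X_u;\C)\to H^*(X_\Gamma;\C)$.

\noindent
(ii) If $\sigma$ is obstructed, then $C_1(g_1,\Gamma)\cdot C_2(g_2,\Gamma)=0$ for every $\Gamma$ and all $g_1,g_2\in\bG(\Q)$.
\end{theorem}

The condition $\mf c\neq0$ holds whenever $X$ is irreducible and both cycles have positive dimension. By Matsushima's formula, each cycle in (i) then has a non-zero period on a non-trivial cohomological representation $A_{\mf q}$ occurring in $L^2(\Gamma\backslash G)$. The obstructed involutions are few.

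\begin{theorem}\label{main2}
Suppose that $\mf g_{nc}$ is simple. Then $\sigma$ is obstructed exactly when the fixed algebras of $\sigma$ and $\sigma\theta$ are, in some order, one of the following pairs.
{\small
\[
\begin{array}{l|l|l}
\mf g_{nc}&\text{fixed algebras}&\text{condition}\\ \hline
\mf{sl}(a+b,\R)&\mf{so}(a,b),\ \ \mf s(\mf{gl}(a,\R)\oplus\mf{gl}(b,\R))&ab>0,\ |a-b|\in J\\
\mf{sl}(2n,\R)&\mf{sp}(2n,\R),\ \ \mf{sl}(n,\C)\oplus\mf u(1)&n\ge2\\
\mf{so}(a+b,c+d)&\mf{so}(a,c)\oplus\mf{so}(b,d),&cd>0,\ |a-b|\in J,\text{ or}\\
&\quad\mf{so}(a,d)\oplus\mf{so}(b,c)&ab>0,\ |c-d|\in J\\
\mf{sp}(4n,\R)&\mf{sp}(2n,\C),\ \ \mf{sp}(2n,\C)&n\ge1\\
\mf e_{6(6)}&\mf f_{4(4)},\ \ \mf{su}^*(6)\oplus\mf{su}(2)&\\
\mf e_{6(6)}&\mf{so}(5,5)\oplus\R,\ \ \mf{sp}(2,2)&\\
\mf{so}(a+b,\C)&\mf{so}(a,b),\ \ \mf{so}(a,\C)\oplus\mf{so}(b,\C)&ab>0,\ |a-b|\in J\\
\mf{sp}(2a+2b,\C)&\mf{sp}(a,b),\ \ \mf{sp}(2a,\C)\oplus\mf{sp}(2b,\C)&ab>0\\
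\mf f_4(\C)&\mf f_{4(-20)},\ \ \mf{so}(9,\C)&
\end{array}
\]}
Here $J=\{3,5,7,\dots\}$.
\end{theorem}

Thus every special cycle that has a complementary one is non-zero in a congruence cover when $G_{nc}$ is locally isomorphic to $\SO(n,\mathbb H)$, $SU(p,q)$, $Sp(p,q)$, $SU^*(2n)$, $SL(n,\C)$, or any real or complex exceptional group other than $E_{6(6)}$ and $F_4(\C)$. In particular, the Lagrangian cycles of \cite{ms1} are non-zero for even $n$ as well, although {\it Or} fails for them.

In the other direction, \cite[Theorem 4.11]{rs} is commonly quoted as saying that {\it Or} makes the intersection number non-zero in a finite cover; see \cite[\S3]{mo} and \cite{ms1}. That statement needs a further hypothesis. In $\Spin(p,q)$, with $p,q\geq3$, the fixed groups of types $\mf{so}(p-1,q)$ and $\mf{so}(1,q)\oplus\mf{so}(p-1)$ are connected, so {\it Or} holds. Yet this pair is obstructed when $q$ is odd. In this example the cycle itself vanishes.

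\begin{theorem}\label{main3}
Let $F\ne\Q$ be a totally real field and let $V$ be a quadratic space over $F$ which has signature $(p,q)$ at one real place and is positive definite at the others. Let $W\subset V$ be a subspace of signature $(n,q)$ at that place, and let $\bG=\mathrm{Res}_{F/\Q}\Spin(V)$. Assume that $q\ge3$ is odd, $n\geq1$, $p>2n$ and $p+q-1>3n$. Then the special cycle of dimension $nq$ defined by $W$ is zero in $H_{nq}(X_\Gamma;\Q)$ for every $\Gamma$. If $p+q\ge8$, the same is true in every finite cover of $X_\Gamma$.
\end{theorem}

For $n=1$ these cycles are closed hyperbolic $q$-manifolds. Theorem \ref{main3} uses a theorem of Bergeron, Millson and M{\oe}glin \cite{bmm}, and so depends on Arthur's endoscopic classification and the hypotheses made there. Our other results use no automorphic forms.

The proof of Theorem \ref{main1}(i) also applies to cycles that do not come from involutions. By a {\it symmetric subspace} of a connected reductive $\Q$-subgroup $\bH_i$ we mean the $\bH_i(\R)^0$-orbit $X_i$ of a point of $X$ whose Cartan involution preserves $\bH_i$. We keep the notation $C_i(g,\Gamma)$ for the cycle $(\Gamma\cap g\bH_i(\R)^0g^{-1})\backslash gX_i$.

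\begin{theorem}\label{main4}
Let $X_1,X_2$ be symmetric subspaces of $\bH_1,\bH_2$ which have complementary dimensions and meet in exactly one point. Suppose that $(\bH_1\cap g\bH_2g^{-1})^0$ is abelian for all $g$ in a non-empty Zariski open subset of $\bG$. Then the first assertion of Theorem \ref{main1}(i) holds for the corresponding cycles.
\end{theorem}

Both halves of Theorem \ref{main1} are proved by passing to the compact dual. At deep level the intersection points come from a single complex double coset $\bH_1g\bH_2$, and their signs depend on the real double cosets inside it. One passes between these by crossing walls in the torus $\exp\mf c$. A change of sign at a wall of multiplicity one is recorded by an \'etale double cover, and so can be excluded by a congruence condition. A change of sign at a wall of odd multiplicity $m\ge3$ comes from the simply connected group $\Spin(m)$. No congruence condition detects it, and the two signs occur with equal mass.

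The reduction to one complex double coset is due to Millson and Raghunathan, and the excess intersection formula for these cycles to Rohlfs and Schwermer. Moving one cycle into general position is an idea used for flats by Avramidi and Nguyen-Phan \cite{an} and Tshishiku \cite{ts}. Our mass formula is a variant of that of Borovoi and Rudnick \cite{br}, which goes back to Siegel and Weil. For the orthogonal cycles in Theorem \ref{main3}, the intersection numbers are also Fourier coefficients of the theta series of Kudla and Millson \cite{km}; we do not use this.

Section \ref{arith} contains the arithmetic part of the argument, for arbitrary pairs of reductive subgroups. In \S\ref{compact} we compare signs in the compact dual and prove Theorem \ref{main2}. The other theorems are proved in \S\ref{proofs}.

\section{Arithmetic lattices and geometric cycles}\label{arith}

In this section $X_1,X_2$ are oriented symmetric subspaces of $\bH_1,\bH_2$, of complementary dimensions. For real and strong approximation and the Hasse principle we refer to \cite{plr}.

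\subsection{The intersection number as a sum over orbits}\label{sum}
Let $\bH=\bH^{sc}\times\mathbf Z$, where $\bH^{sc}$ is the simply connected cover of the derived group of $\bH_1\times\bH_2$ and $\mathbf Z$ is its connected centre. If $h\in\bH$ has image $(h_1,h_2)$, put $h\cdot\gamma=h_1\gamma h_2^{-1}$ for $\gamma\in\bG$. Let $\bS_\gamma$ be the stabiliser of $\gamma$, and let $H=\bH(\R)^0$. Call $\gamma\in G$ {\it incident} if $Z_\gamma:=X_1\cap\gamma X_2$ is non-empty. In that case the intersection is clean and $Z_\gamma$ is the symmetric space of $\bS_\gamma(\R)$.

Let $\Delta\subset H$ be a torsion-free arithmetic group with image in $\Gamma\times g^{-1}\Gamma g$. It acts on the coset $\Gamma g$. The excess intersection formula (see \cite{rs}) reads
\begin{equation}\label{excess}
C_1(1,\Gamma)\cdot C_2(g,\Gamma)=c\sum_{\gamma\in\Delta\backslash\Gamma g}e(\gamma),\qquad c>0.
\end{equation}
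The sum is over the finitely many incident classes, and $e(\gamma)$ is the Euler number of the bundle $TX/(TX_1+\gamma TX_2)$ on $\Delta_\gamma\backslash Z_\gamma$. This bundle has the same rank and orientation character as the tangent bundle of its base. When $Z_\gamma$ is a point, $e(\gamma)$ is the sign of the intersection. In general it is the integral of an invariant Pfaffian form. It vanishes if $Z_\gamma$ has odd dimension, and also if $Z_\gamma$ has a Euclidean factor, since the curvature of the canonical connection vanishes in the Euclidean directions.

Choose $a_i\in G$ such that $a_i^{-1}X_i$ contains the base point $o$. In all statements about real or complex points we replace $X_i$, $\bH_i$ and $\gamma$ by $a_i^{-1}X_i$, $a_i^{-1}\bH_ia_i$ and $a_1^{-1}\gamma a_2$, without changing notation. Then $\theta$ acts on $\bH$, and the incident set is $H\cdot K$. A subscript $u$ denotes the compact form determined by $\theta$, on which complex conjugation acts as $\theta$. We put $U=G_u$, so that $K=U^\theta$. We write $\mf u$ and $\mf h$ for the Lie algebras of $U$ and $H_u$, and identify $\mf p$ with $\sqrt{-1}\,\mf p\subset\mf u$. The differential of the orbit map at $x\in U$ is
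\[
D_x:\mf h\to\mf u,\qquad D_x(v_1,v_2)=v_1-\Ad(x)v_2 .
\]
For $x\in K$ it restricts to a map $\mf p_1\oplus\mf p_2\to\mf p$, where $\mf p_i=T_oX_i$. The sign $\varepsilon(x)\in\{0,\pm1\}$ of the determinant of this restriction is, up to a fixed convention, the sign of $X_1\cap xX_2$.

Embed $\bG(\C)$ in $SL(N,\C)$ so that $U\subset SU(N)$. The points of $U$ have the least possible Hilbert--Schmidt norm. By the Kempf--Ness theorem \cite{kn}, the $\bH(\C)$-orbit of $x\in U$ is therefore closed and meets $U$ in $H_u\cdot x$. Moreover $\bS_x(\C)$ is the complexification of the stabiliser $S_x$ of $x$ in $H_u$. The same holds for any connected normal subgroup of $\bH$ defined over $\R$. In particular, orbits of incident points are closed.

\subsection{Intersections at deep level}
The first lemma is essentially \cite[Theorem 3.1]{mr}.

\begin{lemma}\label{invariants}
Let $g\in\bG(\Q)$. If $\Gamma$ is small enough, then $f(\gamma)=f(g)$ for all incident $\gamma\in\Gamma g$ and all $f\in\Q[\bG]^{\bH}$.
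\end{lemma}

\begin{proof}
It suffices to consider a finite set of generators $f$. They are bounded on $H\cdot K$. Given an integer $N$, we have $f(\gamma)-f(g)\in N\Z$ for all $\gamma\in\Gamma g$ once $\Gamma$ is small. Take $N$ large.
\end{proof}

\begin{proposition}\label{deep}
Let $g\in\bG(\Q)$ lie in $H\cdot x$, with $x\in K$, and let $\Gamma$ be small enough. Suppose that $\gamma\in\Gamma g$ lies in $H\cdot x'$, with $x'\in K$. Then $x'\in H_u\cdot x$, and there is a path $\alpha$ in $H_u/S_x^0$, from the base point to a $\theta$-fixed point over $x'$, such that the cycle $\alpha+\theta\alpha$ is zero in $H_1(H_u/S_x^0;\Z/2)$.
\end{proposition}

\begin{proof}
Invariants separate closed orbits. Hence, by Lemma \ref{invariants}, $\gamma$ lies in the orbit $O=\bH\cdot g$, and so $x'\in H_u\cdot x$.

Let $\nu$ be the endomorphism $(h,t)\mapsto(h,t^2)$ of $\bH^{sc}\times\mathbf Z$. It induces a finite \'etale cover
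\[
\pi:\widehat O=\bH/(\nu^{-1}\bS_g)^0\longrightarrow O
\]
defined over $\Q$, with a rational point over $g$. We claim that, for small $\Gamma$, every $\gamma\in O(\Q)\cap\Gamma g$ has a real preimage.

Fix a first level $\Gamma_0$. For a suitable $N$, the cover $\pi$ extends to a finite \'etale cover over $\Z[1/N]$, and all points of $O(\Q)\cap\Gamma_0g$ are $\Z[1/N]$-integral. The fibres over these points have bounded degree and are unramified outside $N$. By Hermite's theorem they are all split by one finite Galois extension $E$ of $\Q$. By Chebotarev's theorem there is a prime $\ell$, unramified in $E$, whose Frobenius class is that of complex conjugation. Now $\pi(\widehat O(\Q_\ell))$ is a neighbourhood of $g$ in $O(\Q_\ell)$. So for small $\Gamma$ the fibre over $\gamma$ has a $\Q_\ell$-point. Frobenius, and therefore complex conjugation, has a fixed point in this fibre. This proves the claim.

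Since $\nu(H)=H$, we may translate $g$ to $x$ and $\gamma$ to $x'$. The preimage of $H_u\cdot x$ in $\widehat O(\C)$ is $H_u/(\nu^{-1}S_x)^0$, and by the claim it contains a $\theta$-fixed point over $x'$. Join the base point to it by a path $\hat\alpha$. The loop formed by $\hat\alpha$ and $\theta\hat\alpha$ comes from $\pi_1(H_u)$, because the isotropy group is connected. On $\pi_1(H_u)=\pi_1(Z_u)$ the map $\nu$ is multiplication by $2$. Thus $\alpha=\nu\hat\alpha$ has the required property.
\end{proof}

\subsection{A mass formula}
For a connected reductive $\Q$-group $\bT$ and a field $k\supset\Q$, let $\ab:H^1(k,\bT)\to H^1_{\ab}(k,\bT)$ be Borovoi's abelianisation map. We use the following facts from \cite{bo}; see in particular Corollary 5.4.1 and Theorem 5.11 there.
\begin{itemize}
\item[(a)] The map $\ab$ is compatible with twisting. Its kernel is the image of $H^1(k,\bT^{sc})$, where $\bT^{sc}$ is the simply connected cover of the derived group.
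\item[(b)] It is bijective when $k$ is $p$-adic.
\item[(c)] $H^1(\Q,\bT)$ is the fibre product of $H^1_{\ab}(\Q,\bT)$ and $H^1(\R,\bT)$ over $H^1_{\ab}(\R,\bT)$.
\end{itemize}

Let $\bH'$ be an anisotropic simply connected semisimple $\Q$-group, none of whose $\Q$-simple factors is compact over $\R$. Let $\bT\subset\bH'$ be a connected reductive $\Q$-subgroup and put $Y=\bH'/\bT$. An $\bH'(\R)$-orbit $\omega\subset Y(\R)$ defines a class in $H^1(\R,\bT)$, and hence a class $\ab(\omega)$. The stabiliser $\bT_y$ of $y\in\omega$ is an inner form of $\bT$. Let $d(\omega)$ be the dimension of its symmetric space. Give $\bT_y(\R)$ the measure defined by the invariant form for which the compact form has volume $1$.

Let $K'\subset\bH'(\mathbb A_f)$ be a compact open subgroup, let $\Delta'=\bH'(\Q)\cap K'$, and let $B\subset Y(\mathbb A_f)$ be compact, open and $K'$-stable. Put
\[
M(\omega)=\sum_{y\in\Delta'\backslash(Y(\Q)\cap(\omega\times B))}\vol(\Delta'_y\backslash\bT_y(\R)).
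\]

\begin{proposition}\label{mass}
The number $M(\omega)$ and the class of $d(\omega)$ modulo $4$ depend only on $\ab(\omega)$.
\end{proposition}

\begin{proof}
By the Hasse principle for $\bH'$, the $\bH'(\Q)$-orbits in $Y(\Q)\cap\omega$ correspond to the classes $\xi\in H^1(\Q,\bT)$ whose real component is the class of $\omega$. Let $y$ represent $\xi$. By strong approximation, the $\Delta'$-orbits in $\bH'(\Q)y\cap B$ correspond to the double cosets
\[
K'\backslash\{h\in\bH'(\mathbb A_f):hy\in B\}/\bT_y(\Q).
\]
Unfolding shows that their contribution to $M(\omega)$ is
\[
c\cdot\mathrm{Tam}(\bT_y)\cdot\vol\bigl(B\cap\bH'(\mathbb A_f)y\bigr).
\]
Here the measure on $Y(\mathbb A_f)$ is defined by an invariant gauge form and the convergence factors of $\bT$, and $c$ does not depend on $y$ or $\omega$. The Tamagawa number $\mathrm{Tam}(\bT_y)$ is the same for all inner forms \cite{ko2,sa}. The orbit $\bH'(\mathbb A_f)y$ is determined by the $p$-adic components of $\xi$, hence by $\ab(\xi)$ in view of (b). By (c), $\ab(\xi)$ runs exactly once through the classes with real component $\ab(\omega)$. This proves the first assertion.

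If $\ab(\omega)=\ab(\omega')$, then by (a) the two stabilisers differ by twisting by a cocycle of the simply connected cover. They therefore have the same Kottwitz sign \cite{ko1}. This says that $d(\omega)\equiv d(\omega')$ modulo $4$.
\end{proof}

\section{Commuting involutions and the compact dual}\label{compact}

This section concerns real groups only. We assume that $G=G_{nc}$ and that $\bH_1,\bH_2$ are the fixed groups of $\sigma$ and $\sigma\theta$. The notation of \S\ref{sum} remains in force, with orientations chosen so that $\varepsilon(1)=1$.

\subsection{Walls}\label{walls}
The orbits of $H_u$ on $U$ are described in \cite{ma}; we derive the little that we need. Let $A=\exp\mf c$. The Cartan decomposition of the compact symmetric pair $(K,K^\sigma)$ gives
\begin{equation}\label{kak}
K=(H_u^\theta)^0\cdot A .
\end{equation}
Write the weights of $\mf c$ as $\sqrt{-1}\lambda$, with $\lambda$ real. Let $\mf k(\lambda)\subset\mf k$ and $\mf p(\lambda)\subset\mf p$ be the real subspaces belonging to the pair $\pm\lambda$. For $\lambda\neq0$ and $\eta\in\mf c$, the operator $\Ad(\exp\eta)$ acts on them as $\cos\lambda(\eta)+I\sin\lambda(\eta)$, where $I$ is a complex structure exchanging the two eigenspaces of $\sigma$. In $\mf p(\lambda)$ both eigenspaces have dimension $m_\lambda$. Since $\mf p_1=\mf p^\sigma$ and $\mf p_2=\mf p^{-\sigma}$, we obtain
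\begin{equation}\label{cos}
\varepsilon(\exp\eta)=\operatorname{sign}\prod_{\pm\lambda}(\cos\lambda(\eta))^{m_\lambda}.
\end{equation}

For $y=\exp\eta$, let $\mf u_y$ be the fixed algebra of $\Ad(y^2)\theta$. On it the involutions $\sigma$ and $\Ad(y)\sigma\theta\Ad(y)^{-1}=\Ad(y^2)\sigma\theta$ agree. The Lie algebra of $S_y$ is identified with $\mf u_y^\sigma$ by the first projection, and the normal space to the orbit at $y$ is $\mf u_y^{-\sigma}=\mf c\oplus N_y$, where
\[
N_y=\bigoplus_{\sin\lambda(\eta)=0}\mf k(\lambda)^{-\sigma}\ \oplus\bigoplus_{\cos\lambda(\eta)=0}\mf p(\lambda)^{-\sigma}.
\]
The sums are over pairs $\pm\lambda\ne0$. Thus the slice representation at $y$ is the isotropy representation of the symmetric pair $(\mf u_y,\mf u_y^\sigma)$. This pair has Cartan subspace $\mf c$, and its roots are the $\lambda$ that occur in $N_y$.

Call $y$, and every point of its orbit, {\it regular} if $N_y=0$. These are the points whose orbits have maximal dimension. The remaining points of $A$ form finitely many {\it walls}, which are cosets of subtori of codimension one. For a wall $W$ we write $N_W$ for $N_y$, where $y$ is a general point of $W$, and $\xi_W\in\mf c$ for a normal vector to $W$. Apart from a flat factor, the symmetric pair at $y$ has rank one and tangent space $\R\xi_W\oplus N_W$.

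\begin{lemma}\label{odd}
If $N_W\cap\mf p$ has odd dimension $m$, then $N_W=\mf p(\lambda)^{-\sigma}$ for a single $\lambda$, and the rank one pair is $(\mf{so}(m+2),\mf{so}(m+1))$. Every $\lambda$ with $m_\lambda$ odd arises in this way.
\end{lemma}

\begin{proof}
A rank one pair has positive roots $\lambda$ and possibly $2\lambda$, with multiplicities $(m,0)$, $(2k,1)$, $(4k,3)$ or $(8,7)$. The first case is the sphere. Each root space lies in $\mf k$ or in $\mf p$. That of $2\lambda$ lies in $\mf k$, since $2\lambda(\eta)\in\pi\Z$. So $N_W\cap\mf p$ is zero or a single root space, and it has odd dimension only in the case of the sphere. For the last assertion take the wall $\lambda=\pi/2$.
\end{proof}

\subsection{Constancy of the sign}

\begin{proposition}\label{constant}
Suppose that $\sigma$ is not obstructed. Let $x\in A$ be regular, and let $\alpha$ be a path in $H_u\cdot x$ from $x$ to a point $x'\in K$. If $\alpha+\theta\alpha$ is zero in $H_1(H_u\cdot x;\Z/2)$, then $\varepsilon(x')=\varepsilon(x)\ne0$.
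\end{proposition}

\begin{proof}
All homology and cohomology is taken with coefficients in $\Z/2$. Every orbit meets $A$, since a shortest geodesic from $x$ to it is normal to $H_u\cdot x$. Remove from $U$ the orbits of those $y\in A$ for which the roots in $N_y$ span a space of dimension $j\ge2$. By the slice theorem these orbits form a closed set which is a finite union of submanifolds of codimension at least $2j\geq4$. As $U$ is a simply connected Lie group, the complement $U'$ has $H^1(U')=H^2(U')=0$.

Let $\Sigma\subset U'$ be the union of the orbits with $\dim N_y=1$. It is a closed $\theta$-stable submanifold of $U'$ of codimension two. The Gysin sequence gives a unique class $w\in H^1(U'\setminus\Sigma)$ which takes the value $1$ on every meridian of $\Sigma$. By uniqueness, $w$ is $\theta$-invariant.

By \eqref{kak}, we can join $x$ to $x'$ in $K$ by a path in $A$, which crosses walls orthogonally at general points, followed by a path in a regular orbit of $(H_u^\theta)^0$. By \eqref{cos}, Lemma \ref{odd} and our hypothesis, $\varepsilon$ changes exactly at those crossings where $N_W$ is a line contained in $\mf p$. Let $r$ be their number.

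At every crossing, replace a short segment of the path by a half great circle in a small sphere in $\R\xi_W\oplus N_W$. This sphere consists of regular points, so we obtain a path $\beta$ in $U'\setminus\Sigma$. The cycle $\beta+\theta\beta$ is a sum of cycles in these spheres. Such a cycle bounds in its sphere if $\dim N_W\ge2$. It is zero if $N_W$ is a line in $\mf k$, and it is a meridian if $N_W$ is a line in $\mf p$. Hence $w(\beta+\theta\beta)=r$, and
\[
0=w(\alpha+\theta\alpha)=w\bigl((1+\theta)(\alpha+\beta)\bigr)+w(\beta+\theta\beta)=r\pmod 2.\qedhere
\]
\end{proof}

\subsection{Cancellation}\label{cancellation}
The compact manifold $\mathcal X=H_u/(H_u^\theta)^0$ is dual to $X_1\times X_2$ and is immersed in $X_u\times X_u$. For $x\in U$, let $\mathcal Z_x\subset\mathcal X$ be its intersection with the graph $\{(xa,a):a\in X_u\}$. The group $H_u\rtimes\langle\theta\rangle$ acts on $U$. The point $h\cdot o$ belongs to $\mathcal Z_x$ if and only if $h^{-1}\cdot x\in K$, that is, if and only if the involution $\tau=h\theta h^{-1}$ fixes $x$. The intersection is clean. Its tangent space at this point is the $(-1)$-eigenspace of $\tau$ on the Lie algebra of $S_x$.

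Suppose given a $\theta$-stable decomposition $H_u=H_u'\times H_u''$, in which $H'_u$ is simply connected and $\theta$ is trivial on the derived group of $H_u''$. We identify $H'_u\cdot o\subset\mathcal X$ with the $H'_u$-conjugacy class of $\theta$. Let $\gamma\in K$ and $T_u=(S_\gamma\cap H'_u)^0$. Assume that $\theta$ acts trivially on $\operatorname{Lie}S_\gamma/\operatorname{Lie}T_u$.

Let $P$ be the set of those $\tau\in H'_u\cdot o$ that are $T_u$-conjugate to the image of an involution in the coset $T_u^{sc}\theta$ of $T_u^{sc}\rtimes\langle\theta\rangle$. It is a union of $T_u$-orbits, and by our assumption each of them is a connected component of $\mathcal Z_\gamma$.

\begin{proposition}\label{cancel}
If $\sigma$ is obstructed, the local intersection numbers of the components of $P$ add up to zero.
\end{proposition}

\begin{proof}
By \eqref{kak} we may assume that $\gamma\in A$. Move $\gamma$ to a nearby point $x\in A$ on a principal orbit. The group $S_x$ acts trivially on the normal space $\mf c$, so it fixes $A$ pointwise. Therefore $\mathcal Z_x$ is the finite set $\mathcal F$ of those points whose involution fixes $A$ pointwise. In particular it does not depend on $x$, and it lies in $\mathcal Z_\gamma$. The number to be computed is thus
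\[
\sum_{\tau\in\mathcal F\cap P}\varepsilon(\tau,x),\qquad\text{where }\varepsilon(h\theta h^{-1},x)=\varepsilon(h^{-1}\cdot x).
\]
We shall construct a sign-reversing involution of $\mathcal F\cap P$.

{\it Step 1: negative walls.}
Call a wall $W$ {\it round} if its rank one pair is $(\mf{so}(m+2),\mf{so}(m+1))$ with $m\ge3$ odd. For a general point $y$ of such a wall we get a homomorphism $\Spin(m+1)\to S_y$, acting on $\R\xi_W\oplus N_W$ by the standard representation. The stabiliser $\Spin(m)$ of $\xi_W$ fixes $A$ pointwise. Let $z_W\in H_u$ be the image of $-1\in\Spin(m)$.

Let $\tau=h\theta h^{-1}$ fix $A$ pointwise. By \eqref{kak} we may choose $h\in H_u$ with $h^{-1}\cdot x\in A$. Then $h^{-1}\cdot A=A$, since $A$ is the exponential image of the normal space at any of its regular points. It follows from \S\ref{walls} that $\tau$ acts on $N_W$ by $+1$ or by $-1$ for each round wall $W$. In the second case we call $W$ {\it negative} for $\tau$. By Lemma \ref{odd} and our hypothesis, $\theta$ has a negative wall. Hence so does $\tau$.

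{\it Step 2: the involution.}
Let $W$ be negative for $\tau\in\mathcal F\cap P$, and put $z=z_W$. Then $\tau$ acts on $\mf{so}(m+1)$ as conjugation by $\mathrm{diag}(1,-1,\dots,-1)$. So it centralises $\Spin(m)$, and its $(-1)$-eigenspace generates $\mf{so}(m+1)$. As $\tau$ is trivial on the derived group of $H''_u$, the group $\Spin(m+1)$ maps into $H'_u$.

Let $n\in\Spin(m+1)$ be the standard lift of the rotation through $\pi$ in a plane containing $\xi_W$. Then $\tau n\tau=n^{-1}$ and $n^2=-1$, whence
\begin{equation}\label{conj}
n\tau n^{-1}=z\tau .
\end{equation}
Thus $z\tau$ lies in $H'_u\cdot o$ and fixes $A$ pointwise. The group $\Spin(m)$ is connected and fixes $\gamma$, so it maps into $T_u$. It is simply connected because $m\ge3$, so this map lifts to $T_u^{sc}$. After conjugating by $T_u$ we may write $\tau$ as the image of an involution $\tilde\tau\in T_u^{sc}\theta$. This involution centralises the Lie algebra of the lifted $\Spin(m)$, and hence the lift $\tilde z$ of $z$. So $\tilde z\tilde\tau$ is an involution too, and $z\tau\in P$.

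Since $z$ belongs to a connected group fixing $A$ pointwise, it has determinant $1$ on $N_{W'}$ for every wall $W'$. For round $W'$ this space has odd dimension. Hence $\tau$ and $z\tau$ have the same negative walls. Order the walls, and let $W(\tau)$ be the first one that is negative for $\tau$. Then $\tau\mapsto z_{W(\tau)}\tau$ is an involution of $\mathcal F\cap P$.

{\it Step 3: the sign.}
It remains to show that $\varepsilon(z\tau,x)=-\varepsilon(\tau,x)$ for all regular $x\in A$. Let $H_u$ act on $\mf u$ through its first component. The map $D_x:\mf h\to\mf u$ commutes with $\tau$ and with $\Spin(m)$. The number $\varepsilon(\tau,x)$ is the sign of its determinant on the $(-1)$-eigenspaces of $\tau$, for orientations independent of $x$. The same holds for $z\tau$.

Decompose $D_x$ into blocks according to the eigenvalues of $(\tau,z)$. The two determinants involve the blocks $(-,+),(-,-)$ and $(-,+),(+,-)$ respectively, and these blocks are invertible for regular $x$. Now $-1$ has a square root in $\Spin(m)$. It makes the blocks $(-,-)$ and $(+,-)$ complex linear, so the signs of their determinants do not depend on $x$. Therefore $\varepsilon(\tau,x)\varepsilon(z\tau,x)$ is constant on the regular points of $A$.

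We evaluate it at $x_t=\exp(t\xi_W)y$, with $y$ a general point of $W$ and $t\ne0$ small. By \eqref{conj},
\[
\varepsilon(z\tau,x_t)=\varepsilon(\tau,n^{-1}\cdot x_t)=\varepsilon(\tau,x_{-t})=(-1)^m\varepsilon(\tau,x_t).
\]
The last equality is \eqref{cos}, after $\tau$ has been conjugated to $\theta$ as in Step 1. Since $m$ is odd, the proof is complete.
\end{proof}

\subsection{The obstructed involutions}
We now prove Theorem \ref{main2}. The multiplicities depend only on the $\mf k$-module $\mf p$ and the symmetric pair $(\mf k,\mf k^\sigma)$. We use the lists of symmetric pairs and their restricted roots in \cite[Ch.~X]{he}.

Two observations dispose of many cases. If $\mf c$ is a Cartan subalgebra of $\mf k$, every $m_\lambda$ is $1$. Secondly, suppose that $X$ is Hermitian or quaternionic and that $\sigma$ is trivial on the corresponding factor $U(1)$ or $SU(2)$ of $K$. This factor gives $\mf p(\lambda)^\sigma$ a complex structure, so every $m_\lambda$ is even. We exclude these cases from now on.

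If $\mf g$ is complex, then $\mf p\cong\mf k$ and the $m_\lambda$ are the root multiplicities of $(\mf k,\mf k^\sigma)$. Odd values greater than one occur only for real Grassmannians (the value $|a-b|$), quaternionic Grassmannians (the value $3$) and the Cayley plane (the value $7$). These give the last three rows.

Let $\mf g$ be classical and absolutely simple. The weights of $\mf c$ on the standard module of a factor of $K$ are as follows.
\begin{itemize}
\item For $\SO(a)\times\SO(b)\subset\SO(a+b)$, with $a\ge b$, the weights $\pm e_1,\dots,\pm e_b$ occur once and $0$ occurs $a-b$ times. For $Sp(a)\times Sp(b)$ these multiplicities are doubled.
\item For $O(n)\subset U(n)$ and $U(n)\subset Sp(n)$, and when $\sigma$ exchanges two factors, all weights occur once.
\item For $Sp(n)\subset U(2n)$ and $U(n)\subset\SO(2n)$, all weights occur twice.
\end{itemize}
Up to a dual or trivial summand, $\mf p\otimes\C$ is a tensor product of two standard modules for $\SO(p,q)$, $SU(p,q)$ and $Sp(p,q)$. It is a symmetric square for $SL(n,\R)$ and $Sp(2n,\R)$, and an exterior square for $SU^*(2n)$ and $\SO(n,\mathbb H)$. An odd multiplicity greater than one can therefore arise in only two ways. One is the sum of a simple weight and the zero weight of an orthogonal factor, which gives the first and third rows. The other is twice a double weight in a symmetric square, which has multiplicity $3$ and gives the second and fourth rows.

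Finally let $\mf g$ be exceptional and absolutely simple. In the quaternionic cases $\mf p\otimes\C=\C^2\otimes E$, and the $m_\lambda$ are the weight multiplicities of the symplectic module $E$, whose zero weight has even multiplicity. This settles $G_2$. In the other cases the non-zero weights have the following possible multiplicities.
{\small
\[
\begin{array}{l|l|l}
\mf g&\text{module}&\text{multiplicities}\\ \hline
\mf f_{4(-20)},\ \mf e_{6(-14)},\ \mf e_{7(-5)},\ \mf e_{8(8)}&\text{spin or half-spin}&\text{powers of }2\\
\mf f_{4(4)},\ \mf e_{6(2)}&\Lambda^3_0\C^6,\ \Lambda^3\C^6&1,2,6\\
\mf e_{6(-26)},\ \mf e_{7(-25)},\ \mf e_{8(-24)}&\C^{26},\ \C^{27},\ \C^{56}&1,2,8\\
\mf e_{7(7)}&\Lambda^4\C^8&1,2,4,6,8,20\\
\mf e_{6(6)},\ \ \mf k^\sigma=\mf{sp}(3)\oplus\mf{sp}(1)&\Lambda^4\C^8-\Lambda^2\C^8&5,8\\
\mf e_{6(6)},\ \ \mf k^\sigma=\mf{sp}(2)\oplus\mf{sp}(2)&\Lambda^4\C^8-\Lambda^2\C^8&1,3,4
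\end{array}
\]}
Only the last two lines are obstructed. They give the fifth and sixth rows of Theorem \ref{main2}.\hfill$\Box$

\section{Proofs of Theorems \ref{main1}, \ref{main3} and \ref{main4}}\label{proofs}

For complementary involutions we choose the $a_i$ of \S\ref{sum} so that $\sigma_1,\sigma_2$ become $\sigma,\sigma\theta$ on $G_{nc}$. Over $\R$, the group $\bH$, its orbits and its stabilisers are products of a part over $G_{nc}$ and a part over the compact factor of $G$. On the second part $\theta$ is trivial. That part affects neither the signs nor the sets $\mathcal Z_x$ and $P$, so the results of \S\ref{compact} apply.

\medskip\noindent
{\it Proof of Theorem \ref{main1}(i):}
The map $H\times A\to G_{nc}$ is a submersion at regular points of $A$. By real approximation there is thus $g\in\bG(\Q)$ whose component in $G_{nc}$ lies in $H\cdot x$ for a regular $x\in A$. For small $\Gamma$, Propositions \ref{deep} and \ref{constant} show that every incident $\gamma\in\Gamma g$ gives a transverse intersection of sign $\varepsilon(x)$. Since $g$ itself is incident, this proves the first assertion.

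Suppose that $\mf c\ne0$. Then $\mf c$ has a non-zero weight on $\mf p$, so there are $y\in A$ and a non-zero $v\in\mf p\subset\mf g$ with $\sqrt{-1}\,v\in N_y$. For an invariant $f$, the function $t\mapsto f(\exp(tv)y)$ is a linear combination of real exponentials. If it is bounded on $\R$, it is constant on $\C$. This cannot happen for every $f$, because the curve $\exp(\sqrt{-1}\,tv)y$ would then stay in the orbit $H_u\cdot y$, to which it is normal. So some invariant $f$ is unbounded on $G$, and there is $g'\in\bG(\Q)$ with $f(g')\notin f(K)$. By Lemma \ref{invariants}, $C_1(1,\Gamma)$ and $C_2(g',\Gamma)$ are disjoint for small $\Gamma$.

If $C_1(1,\Gamma)$ were dual to a $G$-invariant form, its intersection numbers with $C_2(g,\Gamma)$ and $C_2(g',\Gamma)$ would be the same multiple of their volumes. But the first number is non-zero and the second is zero. Exchanging $\sigma_1$ and $\sigma_2$ gives the assertion for $C_2$.\hfill$\Box$

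\medskip\noindent
{\it Proof of Theorem \ref{main1}(ii):}
After conjugating $\Gamma$ we may assume that $g_1=1$, and we write $g=g_2$. Let $\bH=\bH'\times\bH''$, where $\bH'$ is the product of those $\Q$-simple factors of $\bH^{sc}$ that are not compact over $\R$. In \eqref{excess} we take $\Delta=\Delta'\times\Lambda$, with $\Delta'$ a congruence subgroup of $\bH'(\Q)$ and $\Lambda\subset\mathbf Z(\Q)$.

Let $O'$ be the $\bH'$-orbit, as a variety, of an incident point of $\Gamma g$. Let $\mathbf L$ be the stabiliser of $O'$ in $\bH''$. It is the image of $\bS_\gamma$ in $\bH''$ for every $\gamma\in O'$. If $\mathbf L(\R)$ is not compact, then the image of $\bS_\gamma(\R)$ in $\mathbf Z(\R)$ is not compact. In that case $Z_\gamma$ has a Euclidean factor, and $e(\gamma)=0$ for all incident $\gamma\in O'$. If $\mathbf L(\R)$ is compact, then $\Lambda\cap\mathbf L(\R)$ is trivial. The translates of $O'$ under $\Lambda$ then contribute to \eqref{excess} the sum
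\begin{equation}\label{orbit}
\sum_{\gamma\in\Delta'\backslash(O'\cap\Gamma g)}e(\gamma),
\end{equation}
and $Z_\gamma$ is the symmetric space of $\bT_\gamma=(\bS_\gamma\cap\bH')^0$. We must show that \eqref{orbit} vanishes.

For $\gamma\in O'(\Q)$, the map $\pi:Y=\bH'/\bT_\gamma\to O'$ is a torsor under a finite group scheme. Up to isomorphism it does not change when $\gamma$ is replaced by another point of $\pi(Y(\Q))$. Hence the sets $\pi(Y(\Q))$ partition $O'(\Q)$, and the non-empty fibres of each map $Y(\Q)\to O'(\Q)$ have the same cardinality. So it suffices to show that
\[
\sum_{y\in\Delta'\backslash(Y(\Q)\cap\pi^{-1}(\Gamma g))}e(y)=0,
\]
where $e(y)$ is the Euler number of the excess bundle on $\Delta'_y\backslash Z_{\pi(y)}$. The condition $\pi(y)\in\Gamma g$ means that $y$ lies in a compact open subset $B$ of $Y(\mathbb A_f)$. This is where we use that $\Gamma$ is a congruence subgroup.

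Translate a base point of $Y$ so that it lies over $K$, and let $\bT$ be its stabiliser. The Galois cohomology of a real reductive group is naturally the cohomology of $\theta$ on its compact form \cite{at}. So the real orbits $\omega\subset Y(\R)$ correspond to the $T_u$-conjugacy classes $P_\omega$ of involutions in $T_u\theta$ that are $H'_u$-conjugate to $\theta$. The class of $h\theta h^{-1}$ corresponds to the orbit of $y=h^{-1}\bT$, a point over $K$. Translation by $h^{-1}$ identifies $P_\omega$ with the compact dual of $Z_{\pi(y)}$. It preserves the orientations of $\mathcal X$ and $X_u$, and hence the local intersection number $E(\omega)$ of $P_\omega$.

The excess bundles over $Z_{\pi(y)}$ and over its dual come from the same representation of the isotropy group, and their curvature tensors at the base point are opposite. Comparing Pfaffians, as in Hirzebruch's proportionality principle, we find for rational $y\in\omega$ that
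\[
e(y)=(-1)^{d(\omega)/2}\,E(\omega)\,\vol(\Delta'_y\backslash\bT_y(\R))
\]
if $d(\omega)$ is even. If $d(\omega)$ is odd, both $e(y)$ and $E(\omega)$ are zero. Our sum is therefore
\[
\sum_{d(\omega)\text{ even}}(-1)^{d(\omega)/2}M(\omega)E(\omega).
\]
By Proposition \ref{mass}, it is enough to show that $\sum E(\omega)=0$ on each fibre of $\ab$. Choose the base point in the given fibre. By (a), the union of the corresponding $P_\omega$ is then the set $P$ of \S\ref{cancellation}. The assumption made there holds because $\mathbf L(\R)$ is compact. Proposition \ref{cancel} completes the proof.\hfill$\Box$

\medskip\noindent
{\it Proof of Theorem \ref{main3}:}
Let $C$ be the cycle defined by $W$. A totally positive subspace of $V$ of dimension $n$ defines a special cycle of codimension $nq$, and the two involutions are complementary. Here $\mf p=\R^p\otimes\R^q$ and every $m_\lambda$ equals $q$. By Theorem \ref{main1}(ii), $C$ has intersection number zero with all these cycles. By pulling back, the same is true in the quotient by any torsion-free congruence subgroup of $\SO(V)$ contained in $\SO_0(p,q)$.

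For such a quotient, the following is proved in \cite{bmm} (see the general theorem in its introduction, and the decomposition preceding it). If $q$ is odd, $p>2n$ and $p+q-1>3n$, then the classes of the above cycles of codimension $nq$ span the space of harmonic forms with values in $(\Lambda^{nq}\mf p^*)^{SL(q)}$. Now the tangent $nq$-vector of $C$ spans $\Lambda^{nq}(\R^n\otimes\R^q)$, so it is $SL(q)$-invariant. The period of a harmonic form over $C$ thus depends only on its component in that space. Hence $[C]=0$ for congruence subgroups of $\SO(V)$.

Next let $\Gamma=\bG(\Q)\cap K_f$, with $K_f$ compact open. Put $K'_f=K_f\prod_v\{\pm1\}$, the product being over the finite places of $F$, and $\Gamma'=\bG(\Q)\cap K_f'$. By strong approximation for $\Spin(W)$, every coset of $\Gamma$ in $\Gamma'$ meets $\Spin(W)(F)$. So $[C]\in H_{nq}(X_\Gamma;\Q)$ is $\Gamma'$-invariant, and it suffices to prove that its image in $H_{nq}(\Gamma'\backslash X;\Q)$ is zero.

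This follows once the image of $\Gamma'$ is known to contain a congruence subgroup of $\SO(V)$. Let $\Sigma$ be a large finite set of primes of $F$ that generates the narrow class group. Consider an element of $\SO(V)(F)$ which is integral outside $\Sigma$ and close to $1$ at $\Sigma$. The square root of its spinor norm generates an extension that is unramified at all finite places and split at $\Sigma$, hence trivial. So the element lifts to $\Spin(V)(F)$, and the lift lies in $K'_f$.

Finally, if $p+q\ge8$, the congruence kernel of $\Spin(V)$ is central by Kneser's theorem \cite{kne}. It is then trivial by \cite{pr}, since $\Spin(p,q)$ is not topologically simply connected. So every subgroup of finite index in $\Gamma$ is a congruence subgroup.\hfill$\Box$

\medskip\noindent
{\it Proof of Theorem \ref{main4}:}
Choose $g\in\bG(\Q)$ so close to $1$ that $X_1$ and $gX_2$ still meet transversally, and so general that its orbit has maximal dimension and $\bS_g^0$ is abelian. Let $x\in K\cap H\cdot g$. Let $\mf s$ be the kernel of $D_x$ and $\mf n$ the orthogonal complement of its image. The group $S_x^0$ acts trivially on $\mf s$ because it is abelian, and on $\mf n$ by the slice theorem. By transversality, $\theta$ also acts trivially on both. For $y=hS_x^0$ we can therefore define an isomorphism
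\begin{gather*}
\Phi(y):\mf h\oplus\mf n\to\mf u\oplus\mf s,\\
(v,w)\mapsto\bigl(D_{h\cdot x}v+\Ad(h_1)w,\ \mathrm{pr}_{\mf s}\Ad(h)^{-1}v\bigr),
\end{gather*}
and $\Phi(\theta y)=\theta\Phi(y)\theta$. If $y$ is $\theta$-fixed and lies over $x'\in K$, then $\Phi(y)$ restricts on the $(-1)$-eigenspaces to $D_{x'}:\mf p_1\oplus\mf p_2\to\mf p$. In particular $\varepsilon(x')\neq0$.

Let $\alpha$ be a path from the base point $y_0$ to $y$ as in Proposition \ref{deep}, and suppose that $\varepsilon(x')=-\varepsilon(x)$. Put $\Psi=\Phi(y_0)^{-1}\Phi$, a map into $GL^+(\mf h\oplus\mf n)$. Then $\Psi(y)$ has negative determinant on both eigenspaces of $\theta$. Within the centraliser of $\theta$, it can be joined to the rotation through $\pi$ in a plane spanned by one vector from each eigenspace. If $\rho$ is the path of rotations from $1$ to this one, then $\rho+\theta\rho\theta$ is a full turn, which is the non-zero element of $H_1(GL^+;\Z/2)=\Z/2$. Changing the path does not change this class, because $1+\theta$ annihilates $\Z/2$. So $\Psi(\alpha+\theta\alpha)\ne0$, contrary to Proposition \ref{deep}. Hence all intersections have the sign $\varepsilon(x)$.\hfill$\Box$

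\begin{remark}{\em
For the pairs in Theorem \ref{main2}, Theorem \ref{main1} says that the classes of the two families of cycles are orthogonal. It does not say which of the two families, if either, is zero in homology. Theorem \ref{main3} identifies a vanishing family for a range of orthogonal groups. We have not decided this for the remaining obstructed pairs.}
\end{remark}

\end{document}
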